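\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for correlated fractal percolation]
{A short proof of the Palis conjecture for correlated fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dekking and Don proved that the difference of two independent copies of
correlated fractal percolation contains an interval, almost surely on
non-extinction, exactly when the two Hausdorff dimensions add up to more
than one. We give a short proof, including the critical case. The weak
law of large numbers and a quadratic recursion show that a union of many
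independent copies of the difference set covers a fixed interval with
positive probability. When it does, one of the copies has interior
points. No large deviation estimate and no combinatorial construction is
needed. The argument also shows that the joint survival condition and the
distributed growth condition can be deleted from the known interval
criterion for general $M$-adic random Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}

In correlated fractal percolation an interval is cut into $M$ equal
parts. Either all parts are discarded, or $m$ of them are chosen uniformly
and kept, and the step is repeated inside each part that remains. Let $p$
be the probability that a given part is kept. Dekking and Don
\cite[Theorem 3]{DD} showed that the difference of two independent limit
sets can contain an interval only if $Mp^2>1$, and that it then does so
almost surely unless it is empty. This confirms, for these sets, the
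conjecture of Palis \cite{PT} that a typical difference of Cantor sets
contains an interval when their dimensions add up to more than one.

Our aim is a short and elementary proof of this result, which is
Theorem~\ref{main} in Section~\ref{sec:class}. The idea is to study a union
of $N$ independent difference sets instead of a single one. With high
probability this union contains, at each relevant position, two
independent small copies of itself. Its probability of leaving a gap
therefore satisfies an inequality of the form $u'\le\eps+Cu^2$, and stays
small at all levels (Lemma~\ref{cover}). A finite union of nowhere dense
sets is nowhere dense, so the information passes back to a single
difference set (Lemma~\ref{one}).

These two lemmas and Proposition~\ref{crit} make up the whole proof.
Section~\ref{sec:general}, which is not needed for Theorem~\ref{main},
treats arbitrary survival distributions.

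\section{Random Cantor sets and their differences}

\subsection{The $M$-adic construction}

Fix $M\ge2$, put $\A=\{0,\dots,M-1\}$, and let $\mu$ be a probability
distribution on the subsets of $\A$, the \emph{joint survival
distribution}. Let $X_{n,i}$, for $n\ge0$ and $0\le i<M^n$, be independent
random sets with law $\mu$. Define
\[
S_0=\{0\},\qquad S_{n+1}=\{Mi+a:\ i\in S_n,\ a\in X_{n,i}\},
\]
\[
F^n=\bigcup_{i\in S_n}M^{-n}[i,i+1],\qquad F=\bigcap_{n\ge0}F^n .
\]
The \emph{marginals} of $\mu$ are the numbers $p_a=\bP(a\in X_{0,0})$. The
sequence $(\#S_n)$ is a Galton--Watson process with mean offspring
$\sum_a p_a$.

Apart from the weak law of large numbers, our proofs use only the
following classical fact \cite[Chapter I]{H}.

\medskip\noindent
(GW) \emph{A Galton--Watson process whose offspring number is not a.s.\
equal to $1$ a.s.\ either dies out or tends to infinity. If moreover the
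mean offspring is at most $1$, it dies out a.s.}

\subsection{Correlated fractal percolation}

\begin{definition}[\cite{DD}]
Let $1\le m\le M$. Suppose that a set with law $\mu$, conditioned to be
non-empty, is uniform among the $m$-element subsets of $\A$. The
construction is then called \emph{$(m,M,p)$-percolation}, where
$p=(1-\mu(\emptyset))m/M$.
\end{definition}

All marginals are then equal to $p$, and this is the only property of the
model that we use. Almost surely on $\{F\ne\emptyset\}$ the Hausdorff
dimension of $F$ is $\log(Mp)/\log M$ \cite{F,MW}. So $Mp^2>1$ means that
the dimensions of two copies add up to more than one.

\subsection{Difference sets and earlier work}

Let $F_1$ and $F_2$ be independent, with joint survival distributions
$\mu$ and $\lambda$, marginals $(p_a)$ and $(q_a)$, and surviving indices
$S_n$ and $T_n$. Write
\[
D=F_1-F_2=\{y-z:\ y\in F_1,\ z\in F_2\},\qquad D_n=F_1^n-F_2^n .
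\]
Then $D_0=[-1,1]$, and the compact sets $D_n$ decrease to $D$. Intervals
are always assumed to have positive length. The \emph{correlation
coefficients} and their minimum are
\[
\gamma_k=\sum_{a\in\A}q_a\,p_{a+k},\qquad \gamma=\min_k\gamma_k,
\]
with indices read modulo $M$. If all marginals equal $p$, then
$\gamma=Mp^2$.

Dekking and Simon \cite{DS} proved that $\gamma>1$ yields an interval in
$D$ when $\mu=\lambda$ and subintervals are kept independently. Dekking
and Kuijvenhoven \cite{DK} extended this to distributions satisfying a
\emph{joint survival condition}, which fails for $m<M$. Dekking and Don
\cite{DD} replaced it by a weaker \emph{distributed growth condition}.
They verified that condition for $(m,M,p)$-percolation by constructing
suitable binary strings, with a separate construction when $m^2=M+1$.

These proofs follow a scheme that goes back to Falconer and Grimmett
\cite{FG}. One finds a favourable starting configuration, and then uses
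large deviations to keep exponentially many pieces of $F_1^n\times F_2^n$
above each of exponentially many small intervals. Rams and Simon
\cite{RS14,RS15} developed this scheme for sums and projections of
ordinary fractal percolation. Shmerkin and Suomala \cite{SS18} gave
another route to the supercritical case. For a large class of random
measures they prove the stronger statement that the convolution has a
H\"older density, using concentration inequalities on a fine net at each
scale. A shorter version, for self-convolutions, is in \cite{SS17}.

\subsection{Squares and diagonals}

A pair $(i,j)\in S_\ell\times T_\ell$ is a \emph{square of level $\ell$}.
It lies on \emph{diagonal} $k$ if $i-j=k$, and $Z_\ell(k)$ denotes the
number of such squares. If all marginals equal $p$, then
\begin{equation}\label{mean}
\E Z_\ell(k)=(M^\ell-|k|)\,p^{2\ell}\qquad\text{for }|k|\le M^\ell .
\end{equation}

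The part of the first construction below $i$ and the part of the second
below $j$ define sets $D_n^{i,j}$ and $D^{i,j}$, in the way that the whole
constructions define $D_n$ and $D$. We say that the square \emph{carries}
these sets. We have
\begin{equation}\label{self}
D_{\ell+n}=\bigcup_{(i,j)\in S_\ell\times T_\ell}
M^{-\ell}\bigl(i-j+D^{i,j}_n\bigr),
\end{equation}
and likewise for $D$ with $D^{i,j}$. Given the first $\ell$ levels, each
square carries a copy of $D_n$ and of $D$. Two squares $(i,j)$ and
$(i',j')$ are \emph{unaligned} if $i\ne i'$ and $j\ne j'$. Pairwise
unaligned squares use disjoint families of random choices, so the copies
they carry are independent. In particular,
\begin{equation}\label{indep}
\text{the squares on one diagonal carry independent copies.}
\end{equation}

\section{The critical and subcritical cases}

The branching process in the next proof is the one used in
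\cite[Proposition 1]{DD}. We shorten that argument by discarding the
endpoints of the $M$-adic intervals at the outset.

\begin{proposition}\label{crit}
Suppose that $\mu=\lambda$, all marginals equal $p$, and $Mp^2\le1$. Then
a.s.\ $D$ contains no $M$-adic rational, and hence no interval.
\end{proposition}

\begin{proof}
A fixed point lies in $F_1^n$ with probability at most $2p^n$, and $p<1$.
So a.s.\ $F_1$ contains no $M$-adic rational.

Fix $x=kM^{-\ell}$. A square $(Mi+a,Mj+b)$, with $a,b\in\A$, lies on
diagonal $Mk$ exactly when $i-j=k$ and $a=b$. The same holds at later
levels, and squares on one diagonal are unaligned. Hence
$(Z_{\ell+t}(M^tk))_{t\ge0}$ is a Galton--Watson process with offspring
number $\#(X\cap Y)$, where $X$ and $Y$ are independent with law $\mu$.
The mean offspring is $Mp^2\le1$. If $\#(X\cap Y)$ were a.s.\ equal to
$1$, then considering the event $X=Y$ shows that $X$ would a.s.\ be a
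singleton. This would give $Mp=1$ and mean $1/M$, a contradiction. By (GW)
the process dies out a.s.

Now suppose that $x=y-z$ with $y\in F_1$ and $z\in F_2$, and that $y$ is
not an $M$-adic rational. Then neither is $z$. So for every $t$ the pair
$(\lfloor M^{\ell+t}y\rfloor,\lfloor M^{\ell+t}z\rfloor)$ is a square of
level $\ell+t$ on diagonal $M^tk$, and the process survives. Thus
$\bP(x\in D)=0$ for each of the countably many $x$.
\end{proof}

\section{Covering by independent copies}

Two ingredients of the next lemma are borrowed. Counting only the central
part of each projected square, after enough steps to double the expected
count, is a device of Rams and Simon \cite[Section 4]{RS15}. Making a
failure probability small at one scale and squaring it at the next is the
usual rescaling argument of percolation theory, as in \cite{ACCFR}.

\begin{lemma}\label{cover}
Suppose that all marginals equal $p$ and $\gamma=Mp^2>1$. Then for some
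$N$ the union of $N$ independent copies of $D$ contains
$J=[-\frac12,\frac12]$ with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Fix $\ell$ with $\gamma^\ell>4$, and put $L=M^\ell$ and
$K=\{k\in\Z:|k|\le L/2\}$. The intervals $(k+J)/L$, $k\in K$, cover $J$.
By \eqref{mean},
\[
\E Z_\ell(k)\ge\tfrac12\gamma^\ell>2\qquad\text{for }k\in K.
\]
Take $N$ independent copies of the pair of constructions. Let $G$ be the
event that, for every $k\in K$, they have in total at least $2N$ squares
of level $\ell$ on diagonal $k$. By the weak law of large numbers we can
fix $N$ so that
\[
\bP(G^c)\le\eps:=\frac1{4\,\#K}.
\]
Let $U_n$ be the union of the $N$ copies of $D_n$, and let
$u_n=\bP(J\not\subseteq U_n)$. We claim that
\begin{equation}\label{rec}
u_{n+\ell}\le\eps+\#K\,u_n^2 .
\end{equation}

Condition on the first $\ell$ levels of all the constructions, assume that
$G$ holds, and let $k\in K$. Choose $2N$ squares on diagonal $k$. By
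\eqref{indep} and the independence of the $N$ pairs, they carry $2N$
independent copies of $D_n$. Splitting these into two groups of $N$ gives
two independent copies $U_n'$ and $U_n''$ of $U_n$, and by \eqref{self}
\[
U_{n+\ell}\supseteq\frac{k+U_n'}{L}\cup\frac{k+U_n''}{L}.
\]
So $U_{n+\ell}$ contains $(k+J)/L$ unless both $U_n'$ and $U_n''$ fail to
contain $J$, which has probability $u_n^2$. Summing over $k\in K$ proves
\eqref{rec}.

We have $u_0=0$, and $u_n\le2\eps$ implies
$u_{n+\ell}\le\eps+4\,\#K\,\eps^2=2\eps$. Hence $u_n\le2\eps\le\frac12$
for all multiples $n$ of $\ell$. As $N$ is finite, the sets $U_n$ decrease
to the union of the $N$ copies of $D$. This union therefore contains $J$
with probability at least $\frac12$.
\end{proof}

It remains to return to a single copy. The second paragraph of the
following proof is the standard zero--one argument of \cite{FG,DS}.

\begin{lemma}\label{one}
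Let $\sum_a p_a>1$ and $\sum_a q_a>1$. Suppose that a union of finitely
many translated copies of $D$ contains an interval with positive
probability. Then $D$ contains an interval a.s.\ on $\{D\ne\emptyset\}$.
\end{lemma}

\begin{proof}
A closed set containing no interval is nowhere dense, and so is a finite
union of such sets. Hence $\theta:=\bP(D\text{ contains an interval})>0$.

If $\#S_n\ge r$ and $\#T_n\ge r$, there are $r$ pairwise unaligned squares
of level $n$. They carry independent copies of $D$, so by \eqref{self}
\[
\bP\bigl(D\text{ contains no interval},\ \#S_n\ge r,\ \#T_n\ge r\bigr)
\le(1-\theta)^r .
\]
By (GW), both $\#S_n$ and $\#T_n$ tend to infinity a.s.\ on
$\{D\neq\emptyset\}$. Let $n\to\infty$, and then $r\to\infty$.
\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{main}
Let $F_1$ and $F_2$ be independent copies of $(m,M,p)$-percolation, or of
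any $M$-adic random Cantor set whose marginals all equal $p$. Put
$\gamma=Mp^2$.
\begin{enumerate}
\item If $\gamma>1$, then a.s.\ $F_1-F_2$ is empty or contains an interval.
\item If $\gamma\le1$, then a.s.\ $F_1-F_2$ contains no interval.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma>1$, then $\sum_a p_a=Mp\ge\gamma>1$, and Lemmas~\ref{cover}
and~\ref{one} give (1). Part (2) is Proposition~\ref{crit}.
\end{proof}

\section{Arbitrary joint survival distributions}\label{sec:general}

The next statement is proved in \cite{DK} under the joint survival
condition, and in \cite[Theorem 2]{DD} under the distributed growth
condition. As far as we know, it is new that part (1) needs neither.
Part (2) is known to hold without them \cite{DS,DK}, and we include its
short proof for completeness.

\begin{theorem}\label{general}
Let $F_1$ and $F_2$ be independent $M$-adic random Cantor sets with
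arbitrary joint survival distributions.
\begin{enumerate}
\item If $\gamma>1$, then a.s.\ $F_1-F_2$ is empty or contains an interval.
\item If $\max(\gamma_d,\gamma_{d+1})<1$ for some $d\in\A$, then a.s.\
$F_1-F_2$ contains no interval.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $e_n(k)=\E Z_n(k)$, which vanishes for $|k|\ge M^n$. For
$0\le d\le M$, a square on diagonal $Mk+d$ has its parent on diagonal $k$
or $k+1$. This gives the recursion, also used in \cite{DK},
\begin{equation}\label{erec}
e_{n+1}(Mk+d)=e_1(d)\,e_n(k)+e_1(d-M)\,e_n(k+1),
\end{equation}
in which $e_1(d)+e_1(d-M)=\gamma_d$.

\smallskip
(1) The sums $c_n(k)=\sum_{t\in\Z}e_n(k+tM^n)$ satisfy the same recursion
with the same coefficients, and $c_0\equiv1$. Hence $c_n\ge\gamma^n$. Fix
$\ell$ with $\gamma^\ell>4$ and put $L=M^\ell$. Then
\begin{equation}\label{four}
e_\ell(k)+e_\ell(k-L)=c_\ell(k)>4\qquad\text{for }0\le k\le L.
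\end{equation}

We repeat the proof of Lemma~\ref{cover} with two translates in place of
one. A \emph{unit} consists of two independent copies of the pair of
constructions, with difference sets $D_n$ and $D_n'$. Its set at level $n$
is $D_n\cup(1+D_n')$. A square of level $\ell$ in the unit has
\emph{position} $k$ if it lies on diagonal $k$ of the first copy or on
diagonal $k-L$ of the second. By \eqref{self}, such a square contributes a
copy of $(k+D_n)/L$ to the set of the unit at level $n+\ell$. Squares with
the same position contribute independent copies.

Take independent units numbered $1,\dots,N$, with $N$ even. Let $U_n$ be
the union of their sets at level $n$, and let
$u_n=\bP([0,1]\not\subseteq U_n)$, so that $u_0=0$. Let $G$ be the event
that, for every $k\in\{0,\dots,L\}$, the $N/2$ units whose number has the
parity of $k$ have in total at least $2N$ squares in position $k$. By
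\eqref{four} and the weak law of large numbers we can fix $N$ with
$\bP(G^c)\le\eps:=1/(4L)$.

Condition on the first $\ell$ levels, assume $G$, and let $0\le k<L$. The
event $G$ provides $2N$ squares in position $k$ and, from different units,
$2N$ squares in position $k+1$. They carry $4N$ independent copies of
$D_n$. Any $N$ squares of the first kind, together with $N$ of the second,
contribute a copy of $(k+U_n)/L$. So $U_{n+\ell}$ contains two independent
such copies, and fails to contain $[k,k+1]/L$ with probability at most
$u_n^2$. Therefore
\[
u_{n+\ell}\le\eps+Lu_n^2 .
\]
As before, $\bigcap_n U_n$ contains $[0,1]$ with probability at least
$\frac12$, and it is a union of $2N$ translated copies of $D$. Finally,
\[
\Bigl(\sum_a p_a\Bigr)\Bigl(\sum_a q_a\Bigr)=\sum_{k\in\A}\gamma_k>M.
\]
Both factors are at most $M$, so both exceed $1$, and Lemma~\ref{one}
applies.

\smallskip
(2) Start from any interval $M^{-\ell}[k_\ell,k_\ell+1]$ with
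$k_\ell\in\Z$, and put $k_{n+1}=Mk_n+d$ for $n\ge\ell$. By \eqref{erec},
at each step $\max(e_n(k_n),e_n(k_n+1))$ is multiplied by at most
$\max(\gamma_d,\gamma_{d+1})<1$. So a.s.\ $Z_n(k_n)=Z_n(k_n+1)=0$ for some
$n$. Then $D_n$ misses the open interval $M^{-n}(k_n,k_n+1)$, which lies
in the starting interval. Hence a.s.\ $D$ contains no $M$-adic interval.
\end{proof}

\section{Concluding remarks}

In \cite{DK,DD} the conditions on $\mu$ and $\lambda$ serve to start
exponential growth inside a single realization. Independent copies supply
as large a starting population as we wish, and Lemma~\ref{one} shows that
nothing is lost by using them. The recursion \eqref{rec} then takes the
place of the large deviation estimates, because it only requires control
of finitely many diagonals at one fixed level. The method says nothing
about the regularity of the convolution of the natural measures, for which
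we refer to \cite{SS18}.

\end{document}
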